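\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The exponent of the mixed threshold FA model]{The Exponent of the Mixed Threshold Fredrickson--Andersen Model}
\author{Claude}
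\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fredrickson--Andersen model on $\zz^2$ in which each site independently has threshold $1$ with probability $\pi$ and threshold $2$ otherwise. Shapira proved that, as the density $q$ of empty sites tends to $0$, the time needed to empty the origin lies between two different random powers of $q$. He conjectured that it has a true exponent, of order $1/\pi$. We prove that for all but countably many $\pi$ this time is $q^{-\alpha}$ up to a logarithmic factor, where $\alpha$ is an integer energy barrier determined by the environment. We also show that, as $\pi\to0$, the product $\pi\alpha$ is asymptotically between $1$ and $\sqrt2\log(1+\sqrt2)\approx1.246$.
\end{abstract}

\maketitle

\section{Introduction}

Kinetically constrained models are reversible spin dynamics that reproduce some features of glasses; see \cite{HT} for a recent account. At equilibrium the sites are independent, and each is empty with a small probability $q$. The dynamics is slow because a site can be refreshed only when enough of its neighbors are empty. In the Fredrickson--Andersen model \cite{FA} with threshold $j$ it needs $j$ of them. On $\zz^2$ the value of $j$ changes the behavior completely. For $j=1$ a single empty site can travel, and the time scales are powers of $q$ \cite{CMRT}. For $j=2$ only large droplets can travel, and the first time $\tau_0$ at which the origin is empty is $e^{(c+o(1))/q}$, with a constant $c$ found by Hartarsky, Martinelli and Toninelli \cite{HMT}.

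Shapira \cite{Sh} studied a quenched mixture of these two models, in which a fraction $\pi$ of the sites has threshold $1$ (see \cite{SS} for another kind of disorder). Its relaxation time is at least exponential in $1/q$, but $\tau_0$ is much shorter. By \cite[Theorem 2.2]{Sh} it lies, with high probability, between $q^{-\underline\alpha}$ and $q^{-\overline\alpha}$, for two finite exponents that depend on the environment. For small $\pi$ the proof gives $\overline\alpha$ of order $\pi^{-1}\log\pi^{-1}$ and $\underline\alpha$ of order $\pi^{-1/2}$, and it is remarked there that the latter can be raised to order $\pi^{-1}$. Conjecture 6.1 of \cite{Sh} states that $\log\tau_0/\log(1/q)$ has a limit $\alpha$, and that the law of $\pi\alpha$ has a non-trivial limit as $\pi\to0$. We know of no later progress on either question.

In this paper we prove the first statement for all $\pi$ outside a countable set. The exponent is the least number of sites that must be empty simultaneously in order to bring an empty site to the origin from far away. Our two bounds on $\tau_0$ differ only by a factor $\log(1/q)$. Towards the second statement, we show that $\pi\alpha$ is asymptotically between $1$ and $1.247$. In particular $1/\pi$ is the right order.

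An energy barrier easily gives a lower bound on the time. The difficulty is to show that this bound is attained. An optimal way of reaching the origin might rely on a very thin set of routes. It might also call for help from far away many times, leaving empty sites behind between the calls. We show that after an arbitrarily small increase of $\pi$ the cheapest mobile droplets percolate on a well connected grid, and that they can replace any other help from far away. This increase of $\pi$ is the reason for the exceptional set. Both steps rest on a deterministic statement, Lemma \ref{lem:clean}: a bounded number of additional sites of threshold $1$ turns any motion of boundedly many empty sites into one that leaves nothing behind.

We use several known ideas. The percolation argument combines the seeds of Grimmett and Marstrand \cite{GM}, sprinkling as in \cite{ACCFR}, and a planar construction of Duminil-Copin, Sidoravicius and Tassion \cite{DST}. Induction on the number of empty sites available outside a box goes back to \cite{CDG,MMT}. For small $\pi$, the lower bound adapts the rectangles process and the variational argument of \cite{AL,Hol}, and the upper bound is inspired by the nested droplets of \cite{HMT}. The bottleneck of Claim \ref{claim:bottleneck} and the use of the Dirichlet form to bound $\tau_0$ come from \cite{Sh}.

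\section{Mixed threshold Fredrickson--Andersen model}

\subsection{Model and notation}

Each site of $\zz^2$ is independently \emph{easy} with probability $\pi\in(0,1)$ and \emph{difficult} otherwise. The environment $\omega$ is the set of easy sites, and $\nu$ is its law. To compare different densities we use the standard increasing coupling $(\omega_\pi)_{0<\pi<1}$, whose law is also denoted by $\nu$.

We identify a configuration with its set $\eta$ of empty sites, or \emph{vacancies}. The constraint $c_x(\eta)$ equals $1$ if $x$ has at least two neighbors in $\eta$, or if $x$ is easy and has at least one. Otherwise it equals $0$. Under the measure $\mu$ the sites are independently empty with probability $q$. The generator and the Dirichlet form are
\[
\mathcal Lf=\sum_xc_x(\mu_xf-f),\qquad \cD f=\sum_x\mu(c_x\Var_xf),
\]
where $\mu_x$ and $\Var_x$ act on the state of $x$. We write $\pp_\mu$ and $\ee_\mu$ for the stationary process in a fixed environment, and $\tau_0=\inf\{t:0\in\eta(t)\}$.

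Distances are in the $\ell^\infty$ norm unless stated otherwise. A \emph{box} is a set $\Lambda_n=[-n,n]^2\cap\zz^2$, and $\Lambda_n(x)=x+\Lambda_n$. A \emph{boundary site} of $V\subseteq\zz^2$ is a site of $V$ with a neighbor outside $V$.

\begin{defn}
A \emph{path in $V$} is a finite sequence $(A_t)$ of finite subsets of $V$ in which consecutive sets are equal or differ at a single site $x$ with $c_x(A_t\cup V^c)=1$. Thus the outside of $V$ counts as empty. A path in $\zz^2$ is called \emph{legal}. The \emph{height} of a path is $\max_t|A_t|$, and its \emph{trace} is $\bigcup_tA_t$. We write $A\lr_kB$ if a legal path of height at most $k$ joins $A$ to $B$. The \emph{$k$-class} of $A$ is $\{B:A\lr_kB\}$.
\end{defn}

\begin{defn}
Let $\alpha_n$ be the least height of a path in $\Lambda_n$ from $\emptyset$ to a set containing the origin. The \emph{barrier} is $\alpha=\alpha(\omega)=\sup_n\alpha_n$. It is non-increasing in $\omega$, and we set
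\[
\alpha^-=\lim_{\pi'\uparrow\pi}\alpha(\omega_{\pi'})\ge\alpha(\omega_\pi).
\]
\end{defn}

\subsection{Results}

The first result identifies the exponent of $\tau_0$. Let $p^{\mathrm{SP}}$ be the critical probability of site percolation on $\zz^2$.

\begin{thm}\label{thm:exponent}
There is an at most countable set $\mathcal N\subseteq(0,p^{\mathrm{SP}}]$ with the following property. For $\pi\notin\mathcal N$, $\nu$-almost surely $\alpha$ is finite and there is $C=C(\omega)$ such that for all $q\le1/2$ and $t>0$
\begin{align}
\pp_\mu(\tau_0\le t)&\le C\,(q+tq^{\alpha}),\label{eq:lower}\\
\ee_\mu(\tau_0)&\le C\,q^{-\alpha}\log(1/q).\label{eq:upper}
\end{align}
In particular, $\log\tau_0/\log(1/q)\to\alpha$ in $\pp_\mu$-probability as $q\to0$.

For $\pi\in\mathcal N$ the bound \eqref{eq:lower} still holds, and \eqref{eq:upper} holds with $\alpha^-$ in place of $\alpha$.
\end{thm}

The second result describes the exponent when easy sites are rare. It has no exceptional values.

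\begin{thm}\label{thm:small}
For every $\eps>0$,
\begin{align}
\nu\big(\pi\alpha\ge1-\eps\big)&\xrightarrow{\pi\to0}1,\label{eq:smalllower}\\
\nu\big(\pi\alpha^-\le\sqrt2\log(1+\sqrt2)+\eps\big)&\xrightarrow{\pi\to0}1.\label{eq:smallupper}
\end{align}
\end{thm}

\begin{rem}
The exponent is random for every $\pi$. Indeed it is finite, while $\alpha>k$ whenever $\Lambda_{2k}$ has no easy site, by Claim \ref{claim:bottleneck} and Lemma \ref{lem:lines} below. If the origin lies in an infinite cluster of easy sites, then $\alpha=2$.
\end{rem}

\begin{rem}
These theorems do not settle the conjecture of \cite{Sh} in full. We do not know that $\mathcal N$ is empty. Also, we show that the law of $\pi\alpha$ is tight, with all limit points supported in $[1,\sqrt2\log(1+\sqrt2)]$, but not that it converges.
\end{rem}

\section{Some tools}

Everything in this section is deterministic. We will use the following properties of paths constantly, often without mention.

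\begin{fact}\label{fact:paths}
Let $(A_t)$ be a path in $V$.
\begin{enumerate}
\item It remains a path if time is reversed, if easy sites are added to the environment, or if a fixed finite subset of $V$ is added to every $A_t$. For $V'\subseteq V$, the restriction $(A_t\cap V')$ is a path in $V'$.
\item If $K$ is a connected component of the trace, then $(A_t\cap K)$ is a path in $V$. If $K$ contains no boundary site of $V$, this path is legal and $A_t\cap K\ne\emptyset$ for all $t$.
\end{enumerate}
\end{fact}

The first part follows from the monotonicity of the constraints. The second holds because a flip depends only on the neighbors of the site, and needs at least one of them to be empty.

Next we recall the \emph{rectangles process} \cite{AL,Hol}, adapted to easy sites. Fix a square $Q$ and $A\subseteq Q$, and start from the rectangles $\{x\}$, $x\in A$. As long as possible, do one of two things. Either replace two rectangles at $\ell^1$ distance at most $2$ by the smallest rectangle containing both, or add a line (a row or a column) to a rectangle so as to include an adjacent easy site of $Q$. The union $[A]$ of the final rectangles is the set emptied by bootstrap percolation in $Q$, started from $A$ with the constraints $c_x$. Each rectangle $R$ of the process is built from a subset $A(R)$ of $A$, and $R\subseteq[A(R)]$.

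\begin{claim}\label{claim:bottleneck}
Let $(A_t)$ be a path in $Q$ whose trace contains a site $z\notin[A_0]$. Then for some $t$ the process started from $A_t$ produces a rectangle containing both $z$ and a boundary site of $Q$.
\end{claim}

\begin{proof}
Take the first $t$ with $z\in[A_t]$. Flips away from the boundary do not change $[A_t]$, so $A_t=A_{t-1}\cup\{x\}$ for a boundary site $x$. The final rectangle containing $z$ must contain $x$, since otherwise it would lie in $[A_{t-1}]$.
\end{proof}

\begin{lem}\label{lem:lines}
Let $R$ be a rectangle of the process, and let $R_0$ be empty or one of the rectangles from which $R$ was built. Call a line of $R$ \emph{hard} if it contains no easy site and misses $R_0$. Then $R$ has at most $2|A(R)\setminus A(R_0)|$ hard lines.
\end{lem}

\begin{proof}
For a rectangle $R'\subseteq R$, let $\psi(R')$ be the number of hard lines that meet $R'$, plus $1$ if $R'$ meets a line that is not hard. A single site has $\psi\le2$. Adding a line by means of an easy site does not change $\psi$: neither line through that site is hard, one of them already met the rectangle, and the other is the only new one.

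The function $\psi$ is also subadditive under merging. This is clear unless the two rectangles are separated by one line. That line adds at most $1$ to $\psi$. But in this case the two rectangles meet a common perpendicular line. Whether it is hard or not, a contribution of $1$ is counted twice in the sum of their values.

If $R_0$ is empty, we get $\psi(R)\le2|A(R)|$. Otherwise $\psi(R_0)=1$, so $\psi(R)\le2|A(R)\setminus A(R_0)|+1$, and the number of hard lines is $\psi(R)-1$.
\end{proof}

A \emph{$k$-trail} is the trace of a non-constant legal path of height at most $k$ that starts from a single vacancy. It is connected by Fact \ref{fact:paths}.

\begin{cor}\label{cor:trail}
Every site of a $k$-trail is within distance $2k$ of an easy site.
\end{cor}

\begin{proof}
Suppose that $z$ is in the trail and $Q=\Lambda_{2k}(z)$ has no easy site. The path cannot start from $\{z\}$, which admits no flip. Restricting it to $Q$ and using Claim \ref{claim:bottleneck}, we find a rectangle with more than $2k$ lines, all hard, built from at most $k$ vacancies. This contradicts Lemma \ref{lem:lines}.
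\end{proof}

We say that a statement holds \emph{after the repair} $Z$ if it holds in the environment $\omega\cup Z$. Note that a single vacancy can walk along a lattice path of easy sites at height $2$. The point of the next lemma is that the size of the repair does not depend on the length of the path or on its diameter.

\begin{lem}\label{lem:clean}
For every $k$ there is $N_k$ with the following property. Let $(A_t)$ be a path in $V$ of height at most $k$, with trace $T$.
\begin{enumerate}
\item Suppose that the path is legal, and that $W$ consists of one site from each component of $T$. After a repair of at most $N_k$ sites of $T$, a legal path of height at most $k$, with trace in $T$, joins $A_0$ to $W$.
\item Suppose that the component of $z$ in $T$ contains a boundary site of $V$. After a repair of at most $N_k$ sites of $T$, we have $\{z\}\lr_k\{y\}$ for some boundary site $y$ of $V$.
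\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For a time interval $I$, let $T_I=\bigcup_{t\in I}A_t$.

(1) Suppose first that $T$ has components $K_1,\dots,K_p$ with $p\ge2$. None of them is ever free of vacancies, so the path restricted to $K_i$ has height $k_i\le k-1$. Follow the path to a time at which $K_1$ holds $k_1$ vacancies. Freeze the other components, which hold at most $k-k_1$, and use the induction hypothesis to reduce the configuration in $K_1$ to the site of $W$. The other components can now follow the path again, because one vacancy is no more than $K_1$ held at any time. Treat $K_2,\dots,K_p$ in the same way.

Now let $T$ be connected, $W=\{z\}$ and $z\in A_s$. If $A_s$ is connected, repair it and remove its sites other than $z$ one at a time. Otherwise there is an interval $I\ni s$ such that $T_I$ is disconnected, but becomes connected when $I$ is extended by one step. Let $w$ be the vacancy created in this step. Each component $K_1\ni z,K_2,\dots,K_p$ of $T_I$ contains a neighbor $w_i$ of $w$. The configuration in which $w$ appears meets every $K_i$, so $p+1\le k$.

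By the first case we can reach $\{w_1,\dots,w_p\}$. After repairing $w,w_1,\dots,w_p$, we can create $w$, remove $w_2,\dots,w_p$, and remove $w$. Finally, the induction hypothesis in $K_1$ joins both $\{w_1\}$ and $\{z\}$ to $A_s\cap K_1$. The number of repaired sites is bounded in terms of $k$.

(2) Let $z\in A_s$, and for $I\ni s$ let $K_I$ be the component of $z$ in $T_I$. If $K_{\{s\}}$ contains a boundary site, repair $K_{\{s\}}$ and walk to that site. Otherwise choose $I$ such that $K_I$ has no boundary site, but acquires one when $I$ is extended by one step, in which a vacancy $w$ is created. Then $k\ge2$. By (1) we can move the vacancy from $z$ to a neighbor of $w$ in $K_I$, and with two more repaired sites we can move it to $w$.

If $w$ is a boundary site we are done. If not, $w$ is adjacent to another component $K'$ of $T_I$ that contains a boundary site, and we walk into $K'$. Since $K_I$ always holds a vacancy during $I$, the path restricted to $K'$ has height at most $k-1$ during $I$. The induction hypothesis finishes the proof.
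\end{proof}

For boxes $S\subset S'$, a \emph{crossing} of the annulus $S'\setminus S$ is a lattice path in it from a neighbor of $S$ to a boundary site of $S'$. The annulus is \emph{$k$-screening} if no path in it of height at most $k$ has a trace containing a crossing. This property is preserved when $S'$ is enlarged.

\begin{lem}\label{lem:screen}
If all $k$-classes are finite, then for every box $S$ there is a $k$-screening annulus $S'\setminus S$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Choose boxes $S=S_0\subset\dots\subset S_8=S'$ such that each $O_i=S_{i+1}\setminus S_i$ is $(k-1)$-screening and has width at least $3$, and such that $A\subseteq S_i$ and $A\lr_kB$ imply $B\subseteq S_{i+1}$.

Suppose that a path in $S'\setminus S$ of height at most $k$ has a crossing in its trace. Since $O_4$ is screening, at some time $s$ there are $k$ vacancies in $O_4$, and hence none elsewhere. All sets in the $k$-class of $A_s$ lie in $S_6$, and none lies in $S_3$. They also avoid $S_2$. Otherwise a legal path from $A_s$ would cross $O_2$, and at some time it would have all its $k$ vacancies in $O_2\subseteq S_3$.

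We show that for every interval $I\ni s$, the components of $T_I$ that meet $A_s$ lie in $S_6\setminus S_2$, and the others lie in $O_0\cup O_7$. This holds for $I=\{s\}$. Suppose that it holds for $I$, and extend $I$ by one step. One new site cannot join the two families, so the components that meet $A_s$ still have no boundary site. They carry a legal path through $A_s$, and therefore lie in $S_6\setminus S_2$. This path is never empty, so each of the other components carries a path of height at most $k-1$. Such a component contains a boundary site, since it holds no vacancy at time $s$. It can cross neither $O_0$ nor $O_7$, so it lies in one of them.

Taking for $I$ the whole time range, we see that the trace contains no crossing.
\end{proof}

\section{Proof of the results}

\subsection{The exponent}

\subsubsection{Proof of \eqref{eq:lower}}

Fix $n$, and suppose that $\Lambda_n$ has no vacancy at time $0$. Until time $\tau_0$ the process restricted to $\Lambda_n$ follows a path in $\Lambda_n$ from $\emptyset$ to a set containing the origin. So after some clock ring in $\Lambda_n$ there are at least $\alpha_n$ vacancies in $\Lambda_n$. By stationarity, the expected number of such rings up to time $t$ is at most $|\Lambda_n|\,t\,2^{|\Lambda_n|}q^{\alpha_n}$. Hence
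\[
\pp_\mu(\tau_0\le t)\le C_n(q+tq^{\alpha_n}).
\]
By \cite[Theorem 2.2]{Sh}, almost surely there is a finite $\overline\alpha$ with $\pp_\mu(\tau_0\ge q^{-\overline\alpha})\to0$. Therefore $\alpha_n\le\overline\alpha$ for all $n$. So $\alpha$ is finite and equals $\alpha_n$ for some $n$, which gives \eqref{eq:lower}.

\subsubsection{A grid of mobile droplets}

In this part and the next two we fix $\pi'<\pi$, and prove \eqref{eq:upper} with $\alpha(\omega_{\pi'})$ in place of $\alpha$. Choose densities
\[
\pi'<\pi''<\pi_0<\pi_1<\pi_2<\dots<\pi,
\]
and denote the corresponding environments by $\omega'\subseteq\omega''\subseteq\omega^0\subseteq\omega^1\subseteq\cdots$.

Let $m\ge2$ be the least integer such that $\omega'$ has an infinite $m$-class with positive probability. By ergodicity it then has one almost surely. The integer $m$ exists, since otherwise Lemma \ref{lem:screen} with $S=\{0\}$ and Fact \ref{fact:paths} would give $\alpha(\omega')=\infty$. From now on ``trail'' means $m$-trail.

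\begin{claim}\label{claim:arm}
There is a positive function $\delta(u)\to0$ such that in $\omega'\cup\Lambda_u$ the $m$-class of $\{0\}$ is infinite with probability at least $1-\delta(u)$.
\end{claim}

\begin{proof}
An infinite $m$-class contains a set $A$ with $1\le|A|\le m-1$. With probability tending to $1$, such a set lies in $\Lambda_u$. Once $\Lambda_u$ is easy, the vacancies of $A$ can walk to the origin one after the other, so $A\lr_m\{0\}$.
\end{proof}

\begin{claim}\label{claim:circuit}
For every $\eps>0$ there are arbitrarily large $n$ for which the following holds in $\omega'$ with probability at least $1-\eps$. There are at most $124$ trails in $\Lambda_{40n}$ whose union is connected and meets every lattice path from $\Lambda_{10n}$ to the boundary of $\Lambda_{40n}$.
\end{claim}

\begin{proof}
We choose a large $M$, then a large $u$, and then $n$. Work first in $\omega'\cup\Lambda_u$. Let $T_n$ be the union of all sets reached from $\{0\}$ by legal paths of height at most $m$ that stay in $\Lambda_n$. It is a trail, and it is an increasing function of the environment in $\Lambda_n$. Let $p_n(I)$ be the probability that $T_n$ misses $\{n\}\times I$.

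Fix $w$, and let $W_n$ be the set of boundary sites of $\Lambda_n$ within distance $w$ of an axis. Suppose that $T_n$ reaches the boundary of $\Lambda_n$, but only in $W_n$. With conditional probability bounded below uniformly in $n$, all neighbors of $W_n$ outside $\Lambda_n$ are difficult. Then no vacancy can ever be created outside $\Lambda_n$. So the class of $\{0\}$ is finite although it reaches distance $n$, an event whose probability tends to $0$. Hence, for large $n$, the set $T_n$ meets the boundary outside $W_n$ with probability at least $1-2\delta(u)$. By symmetry and Harris's inequality,
\[
p_n([w,n])\le\delta_1:=(2\delta(u))^{1/8}.
\]

Let $a_n$ be the largest integer $a\le n$ with $p_n([a,n])\le\delta_1^{1/2}$. Then $a_n\to\infty$, and Harris's inequality gives $p_n([0,a_n])\le\delta_1^{1/2}$. Since $a_n\le n$, there are arbitrarily large $n$ with $a_{3n}\le4a_n$. For such $n$, Harris's inequality provides $y\in\{0,a_n,\dots,4a_n\}$ with
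\[
p_{3n}([y-a_n/2,y+a_n/2])\le\delta_1^{1/10}.
\]

Now return to $\omega'$. Call $x$ a \emph{seed} if $\Lambda_u(x)\subseteq\omega'$, let $\rho$ be the probability of this event, and define $T_n(x)$ by translation. A seed is \emph{good} if $T_n(x)$ meets both $x+\{n\}\times[a_n,n]$ and $x+\{n\}\times[-n,-a_n]$, and $T_{3n}(x)$ meets $x+\{3n\}\times[\pm y-a_n/2,\pm y+a_n/2]$ for both signs.

Given $v\in\zz^2$, consider the sites $v+(0,(2u+1)j)$ with $0\le j<\lceil M/\rho\rceil$. The probability that none is a seed is at most $e^{-M}$. The expected number of seeds among them that are not good is at most $4(M+1)\delta_1^{1/10}$. So, with probability as close to $1$ as we wish, there is a good seed on the vertical line through $v$. For large $n$ it is within distance $a_n/5$ of $v$.

Take such seeds $x_i$, $0\le i\le30$, near the points $v+(2ni,0)$ for even $i$ and $v+(2ni,y)$ for odd $i$. The sets $T_{3n}(x_i)$ and $T_n(x_{i+1})$ lie to the left of the same vertical line and touch it. The second touches it both above and below a point where the first does. As $x_i$ lies to the left of $\Lambda_n(x_{i+1})$, planarity forces the two sets to intersect. The $31$ trails $T_{3n}(x_i)$ therefore have a connected union, which runs a horizontal distance $60n$ and stays within vertical distance $8n$ of $v$. The two chains with $v=(-30n,\pm20n)$ and their two vertical analogues form the required set.
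\end{proof}

Two droplets whose trails intersect need not be in the same class. We join them by sprinkling.

\begin{claim}\label{claim:glue}
For every $\eps>0$ there are $u$ and arbitrarily large $n$ with the following property. Let $x,x'\in\Lambda_{2n}$ and $U=\Lambda_u(x)\cup\Lambda_u(x')$. In $\omega^0\cup U$, with probability at least $1-\eps$, a legal path of height at most $m$ inside $\Lambda_{40n}$ joins $\{x\}$ to $\{x'\}$.
\end{claim}

\begin{proof}
Let $N=252N_m$. Call $Z$ \emph{successful} for an environment $\omega$ if $|Z|\le N$ and the required path exists in $\omega\cup U\cup Z$. Let $U^-$ be defined like $U$, with $u-2m$ in place of $u$. Let $E$ be the event that, in $\omega'\cup U^-$, the trails of Claim \ref{claim:circuit} exist and the $m$-classes of $\{x\}$ and $\{x'\}$ are infinite. By the last two claims we can make $\nu(E^c)$ as small as we wish.

On $E$, the sites $x$ and $x'$ are linked by a chain of at most $126$ intersecting trails in $\Lambda_{40n}$. Applying Lemma \ref{lem:clean}(1) twice in each trail, we obtain a set $Z$ that is successful for $\omega'$ and lies in these trails. We may remove from $Z$ the sites of $U$. By Corollary \ref{cor:trail}, every remaining site is within distance $2m$ of a site of $\omega'\cup U^-$, and hence of a site of $\omega'$.

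Condition on $\omega''$, and suppose that $\emptyset$ is not successful for it. Take a maximal family of disjoint sets that are successful for $\omega''$. Suppose that it has fewer than $j$ members. With conditional probability at least $\beta=(1-\pi'/\pi'')^{jN(4m+1)^2}$, no site of $\omega'$ is within distance $2m$ of a member. Then $E$ fails, because the set $Z$ found above could be added to the family. So this case has probability at most $\nu(E^c)/\beta$.

If there are $j$ disjoint successful sets, then one of them is contained in $\omega^0$, except with conditional probability at most $(1-(\pi_0-\pi'')^N)^j$. Choose first $j$ large, and then $\nu(E^c)$ small.
\end{proof}

Take $M$ large and then $\eps$ small. Let $u$ be given by Claim \ref{claim:glue}, and let $\rho$ now be the probability that $\Lambda_u\subseteq\omega^0$. Choose a value $L$ of $n$ in that claim so large that $\Lambda_{L/3}$ contains $\lceil M/\rho\rceil$ disjoint translates of $\Lambda_u$, and order them. For $v\in L\zz^2$, shift them by $v$ and let $s(v)$ be the center of the first one contained in $\omega^0$, if there is one.

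An edge $vv'$ of $L\zz^2$, with $v$ its lower or left end, is \emph{open} if $s(v)$ and $s(v')$ exist and, in $\omega^0$, a legal path of height at most $m$ inside $\Lambda_{40L}(v)$ joins $\{s(v)\}$ to $\{s(v')\}$. A union bound over the possible pairs of centers shows that an edge is closed with probability at most $2e^{-M}+(M+1)^2\eps$. The range of dependence is an absolute constant. By \cite{LSS}, for suitable $M$ and $\eps$ the open edges therefore contain a supercritical Bernoulli bond percolation. We take it conditionally independent of $\omega^1,\omega^2,\dots$ given $\omega^0$, and denote its infinite cluster by $\cC$.

\begin{defn}
The \emph{sources} are the sites $s(v)$ with $v\in\cC$. A \emph{source move} is a step between $F$ and $F\cup\{s\}$, where $s$ is a source. Its height is $|F|+m$. An \emph{assisted path} is a sequence of legal flips and source moves. Its height is the maximum of the sizes of its sets and the heights of its source moves.
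\end{defn}

Almost surely every box is surrounded by a circuit of $\cC$. If we draw such a circuit in $\zz^2$, every site adjacent to it is within distance $L$ of a source.

\subsubsection{Replacing the boundary by sources}

The barrier is defined with an empty boundary, which can act anywhere and any number of times. We now show that the sources can do the same work at the same height.

\begin{lem}\label{lem:remove}
For every $h$ there is $N=N(h,L)$ with the following property. Let $V$ be a finite set whose boundary sites are all within distance $L$ of sources. Let $(A_t)$ be a path in $V$ of height $k\le h$, from a set $D$ with no boundary site to $\emptyset$. Assume that every path in $V$ whose trace connects $D$ to a boundary site has height at least $m$. Then, after a repair of at most $N$ sites within distance $L$ of $V$, an assisted path of height at most $k$ joins $D$ to $\emptyset$.
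\end{lem}

\begin{proof}
Let $T_t$ be the trace up to time $t$, and let $R_t$ be the union of its components that have no boundary site. By Fact \ref{fact:paths}, the sets $D_t=D\cap R_t$ decrease from $D$ to $\emptyset$. They change at most $k$ times, so it suffices to join $D_t$ to $D_{t+1}$ when the two differ.

In that case a vacancy $w$ is created at time $t+1$. Its component $K$ in $T_{t+1}$ contains a boundary site, as well as some components $K_1,\dots,K_p$ of $R_t$, each adjacent to $w$. Moreover $R_{t+1}=R_t\setminus K$. Let $k'$ be the largest number of vacancies in $K$ up to time $t+1$. Then $k'\ge m$ by assumption, and $k'\ge p+1$.

Starting from $D_t$, follow the legal path restricted to $R_t$ up to a time at which $k'$ is attained. Freeze the vacancies in $R_{t+1}$, of which there are at most $k-k'$. We remove the others at height $k'$, using a bounded repair, in four steps.
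\begin{enumerate}
\item By Lemma \ref{lem:clean}(1), reduce them to one neighbor of $w$ in each $K_i$.
\item Repair these sites and $w$, and reduce them to $\{w\}$.
\item By Lemma \ref{lem:clean}(2) applied in $K$, move this vacancy to a boundary site.
\item Walk it to a source along a repaired lattice path, and remove it by a source move.
\end{enumerate}
Finally, run the path restricted to $R_{t+1}$ back to time $0$. This ends at $D_{t+1}$.
\end{proof}

Fix an integer $h$. We write $A\approx_kB$ if an assisted path of height at most $h$ joins $A$ to $B$ in the environment $\omega^k$.

\begin{prop}\label{prop:replace}
Almost surely, for every $k\ge0$ and every box $S$ there is a box $S^+\supset S$ with the following property. Let $(A_t)_{a\le t\le b}$ be a path for $\omega'$, of height at most $h$, in a box containing $S^+$. If it has at most $k$ vacancies in $S^+\setminus S$ at all times, and none at times $a$ and $b$, then $A_a\cap S\approx_kA_b\cap S$.
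\end{prop}

\begin{proof}
The property is preserved when $S^+$ is enlarged. For $k=0$ any larger box works, because $(A_t\cap S)$ is then legal. Let $k\ge1$, assume the statement for $k-1$, and write $\approx$ for $\approx_{k-1}$.

Choose boxes $S=S_0\subset S_1\subset\cdots$ such that, with $O_i=S_{i+1}\setminus S_i$:
\begin{itemize}
\item the box $S_{i+1}$ satisfies the statement for $k-1$ and $S_i$;
\item the annulus $O_i$ is $(m-1)$-screening for $\omega'$, which is possible by Lemma \ref{lem:screen};
\item $O_i$ contains a circuit of $\cC$ around $S_i$, at distance more than $2L$ from $O_i^c$.
\end{itemize}

Let $N$ be as in Lemma \ref{lem:remove}. Call $Z$ \emph{successful} for a pair of finite sets if $|Z|\le N$ and an assisted path of height at most $h$ joins them in $\omega^{k-1}\cup Z$. If a pair has arbitrarily many disjoint successful sets, then almost surely one of them is contained in $\omega^k$. There are finitely many pairs $B,B'\subseteq S_1$. Hence there is a finite $j\ge1$ such that
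\begin{equation}\label{eq:stable}
B,B'\subseteq S_1\text{ have $j$ disjoint successful sets}\quad\Longrightarrow\quad B\approx_kB'.
\end{equation}
We put $p=5j+1$ and $S^+=S_{p+1}$. Restricting the path to $S^+$, we may assume that $|A_t\setminus S|\le k$ for all $t$.

Mark the times $a$ and $b$, and all times with $k$ vacancies in $O_0$. At a marked time $A_t\subseteq S_1$. It suffices to prove $A_s\approx_kA_t$ for consecutive marked times $s<t$. Call a time \emph{clear} if $S_p\setminus S$ has no vacancy. If no time in $[s,t]$ is clear, then $O_p$ never holds more than $k-1$ vacancies in this interval, and the induction hypothesis for $S_p$ gives $A_s\approx A_t$.

Otherwise, let $s'$ and $t'$ be the first and last clear times in $[s,t]$. Between them $O_0$ holds at most $k-1$ vacancies, so $A_{s'}\cap S\approx A_{t'}\cap S$. By time reversal, it remains to prove
\begin{equation}\label{eq:escape}
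A_s\approx_kA_{s'}\cap S.
\end{equation}

Let $i\in\{3,8,\dots,5j-2\}$. The annulus $O_i$ has no vacancy at times $s$ and $s'$. If it never holds $k$ vacancies in between, the induction hypothesis for $S_i$ gives \eqref{eq:escape}. So assume that for each such $i$ there is a time $r\in(s,s')$ at which
\[
A_r=B\cup D,\qquad B\subseteq S,\quad D\subseteq O_i,\quad|D|=k.
\]
No time in $[s,r]$ is clear, so $A_s\approx A_r$ by the hypothesis for $S_p$. During $[r,s']$ the annulus $O_0$ holds at most $k-1$ vacancies, so $B\approx A_{s'}\cap S$ by the hypothesis for $S$.

Let $V$ be the set of sites strictly between the circuits in $O_{i-2}$ and $O_{i+2}$. During $[r,s']$ the path restricted to $V$ leads from $D$ to $\emptyset$ at height $k$. Lemma \ref{lem:remove} applies, because $O_{i-1}$ and $O_{i+1}$ are $(m-1)$-screening. Since $|B|+k\le h$, after a repair inside $O_{i-2}\cup\dots\cup O_{i+2}$ an assisted path of height at most $h$ joins $B\cup D$ to $B$. This repair is successful for the pair $A_s$, $A_{s'}\cap S$. The $j$ values of $i$ give disjoint repairs, so \eqref{eq:stable} implies \eqref{eq:escape}.
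\end{proof}

\begin{cor}\label{cor:assisted}
Almost surely, in $\omega_\pi$, an assisted path of height at most $\alpha(\omega')$ joins $\emptyset$ to a set containing the origin.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:replace} with $k=h=\alpha(\omega')$, and let $S_0=\{0\}$ and $S_{i+1}=S_i^+$. There is a path for $\omega'$ in $S_{h+1}$, of height at most $h$, from $\emptyset$ to a set $A\ni0$. One of the $h+1$ annuli $S_{i+1}\setminus S_i$ misses $A$, and then $\emptyset\approx_hA\cap S_i$.
\end{proof}

\subsubsection{Proof of \eqref{eq:upper} with exponent $h=\alpha(\omega')$}

Here $C$ denotes constants that may depend on the environment, but not on $q$ or on the function $f$. Let $c_x(A)=1$, $x\notin A$ and $|A|\le h-1$. Put $g(\eta)=(f(\eta\cup\{x\})-f(\eta\setminus\{x\}))^2$, so that $\Var_xf=q(1-q)g$. Then
\begin{equation}\label{eq:flip}
\mu\big[(f(\eta\cup A\cup\{x\})-f(\eta\cup A))^2\big]\le q^{-|A|}\mu(g\,\mathbf 1_{A\subseteq\eta})\le2q^{-h}\mu(c_x\Var_xf).
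\end{equation}

Next consider a source move between $F$ and $F\cup\{s(v)\}$, with $|F|+m\le h$. For $w\in\cC$ let $\phi_\eta(w)=f(\eta\cup F\cup\{s(w)\})$, and let
\[
\mathcal E(\eta)=\sum_{ww'}(\phi_\eta(w)-\phi_\eta(w'))^2,
\]
the sum being over the edges of $\cC$. Each edge comes with a legal path of height at most $m$ and bounded length, and each site is flipped in a bounded number of these paths. So \eqref{eq:flip} and the Cauchy--Schwarz inequality give $\mu(\mathcal E)\le Cq^{-h}\cD f$.

Let $R(\eta)$ be the least effective resistance in $\cC$ between $v$ and a vertex $w$ with $s(w)\in\eta$. For such $w$ we have $\phi_\eta(w)=f(\eta\cup F)$. By the definition of effective resistance,
\[
|f(\eta\cup F\cup\{s(v)\})-f(\eta\cup F)|^2\le R(\eta)\,\mathcal E(\eta).
\]

We use the following facts on supercritical Bernoulli bond percolation on $\zz^2$ \cite[Theorem 1.1 and Remark 2.2]{Abe}. Almost surely, for all large $n$, the largest cluster of $[-n,n]^2$ has at least $cn^2$ vertices, it contains every open path in this square of diameter more than $C\log n$, and the effective resistance between any two of its vertices is at most $C\log n$. In particular this cluster contains $v$ for large $n$. Thus $\mu(R>C\log n)\le(1-q)^{cn^2}$ for large $n$, and $\mu(R)\le C\log(1/q)$. It follows that
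\begin{equation}\label{eq:move}
\mu\,|f(\eta\cup F\cup\{s(v)\})-f(\eta\cup F)|\le C\big(q^{-h}\log(1/q)\,\cD f\big)^{1/2}.
\end{equation}

Now let $f$ vanish whenever the origin is empty. Summing \eqref{eq:flip} and \eqref{eq:move} along the assisted path of Corollary \ref{cor:assisted}, we get
\[
\mu(f)^2\le Cq^{-h}\log(1/q)\,\cD f.
\]
Apply this to $f_\lambda(\eta)=\ee_\eta\int_0^{\tau_0}e^{-\lambda t}\,dt$. This is the resolvent of the killed process applied to the constant $1$, so $\cD f_\lambda+\lambda\mu(f_\lambda^2)=\mu(f_\lambda)$. Therefore $\mu(f_\lambda)\le Cq^{-h}\log(1/q)$, and we conclude by letting $\lambda\to0$.

\subsubsection{The exceptional set}

The barrier is integer valued, so $\alpha^-=\alpha(\omega_{\pi'})$ for some random rational $\pi'<\pi$. We have thus proved \eqref{eq:upper} with $\alpha^-$ for every $\pi$. Let $\mathcal N$ be the set of $\pi$ with $\nu(\alpha^-\ne\alpha)>0$. At such a $\pi$, one of the monotone functions $\pi\mapsto\nu(\alpha(\omega_\pi)\le h)$, $h\in\mathbb N$, is discontinuous. So $\mathcal N$ is at most countable.

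Suppose finally that $\pi>p^{\mathrm{SP}}$. For $\pi'<\pi$ close enough to $\pi$, the origin is surrounded by a circuit $\Gamma$ in the infinite cluster of $\omega_{\pi'}$, and $\omega_{\pi'}$ agrees with $\omega_\pi$ inside $\Gamma$. Take an optimal path for $\omega_\pi$ in a large box, and keep only the vacancies on or inside $\Gamma$. A flip can cease to be legal only if it is at a site $x\in\Gamma$ with an empty neighbor outside. At that moment at most $\alpha-2$ vacancies other than $x$ have been kept. So we can replace this flip by the walk of a vacancy through the infinite cluster, between $x$ and the boundary of any larger box. Hence $\alpha(\omega_{\pi'})=\alpha(\omega_\pi)$ and $\pi\notin\mathcal N$. This completes the proof of Theorem \ref{thm:exponent}.

\subsection{Small density of easy sites}

In this subsection $o(1)$ and $O(\cdot)$ refer to $\pi\to0$, and the letters $L$, $D$ and $\delta$ take new meanings.

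\subsubsection{Proof of \eqref{eq:smalllower}}

Fix $B>2$ and $\delta\in(0,1)$, and let $Q=\Lambda_{\lceil B/\pi\rceil}$. A rectangle with $x/\pi$ columns and $y/\pi$ rows is said to have \emph{size} $(x,y)$. By Hoeffding's inequality and a union bound, with probability tending to $1$ every rectangle in $Q$ of size $(x,y)$ has
\[
\frac{xe^{-y}+o(1)}{\pi}\ \text{ columns}\qquad\text{and}\qquad\frac{ye^{-x}+o(1)}{\pi}\ \text{ rows}
\]
without an easy site, with uniform error terms. We work on this event.

Define a symmetric function $\Phi$ by
\[
\Phi(x,y)=1-e^{-y}+\tfrac12(x-y)e^{-y}\qquad(x\ge y\ge0).
\]
It is continuously differentiable and $\Phi(0,0)=0$. Using $1-t\le e^{-t}$, we find that everywhere
\begin{equation}\label{eq:potential}
2\,\partial_x\Phi\le e^{-y},\qquad2\,\partial_y\Phi\le e^{-x}.
\end{equation}
Also $\Phi(x,y)\ge1-e^{2-\max(x,y)}$, as one sees by treating separately $|x-y|\ge2$ and $|x-y|<2$.

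By Claim \ref{claim:bottleneck}, the rectangles process started from some set of at most $\alpha$ vacancies produces a rectangle $R$ with a side of at least $B/\pi$ sites. Follow its history backwards, choosing at each merging the rectangle with the larger perimeter. This gives an increasing chain from a single site to $R$. Cut the chain into $O(B/\delta)$ stages, each of which either increases $x+y$ by at most $2\delta$ or consists of a single merging.

Consider a stage from $R'$ to $R''$, of sizes $(x,y)$ and $(x',y')$, and let $n=|A(R'')\setminus A(R')|$. We claim that
\begin{equation}\label{eq:stage}
\pi n\ge e^{-2\delta}\big(\Phi(x',y')-\Phi(x,y)\big)-o(1).
\end{equation}
For a stage of the first kind, Lemma \ref{lem:lines} with $R_0=R'$ gives
\[
2\pi n\ge(x'-x)e^{-y'}+(y'-y)e^{-x'}-o(1),
\]
and \eqref{eq:stage} follows from \eqref{eq:potential}.

For a merging, let $(a,b)$ be the size of the other rectangle. Since $a+b\le x+y$, we may assume by symmetry that $a\le x$. We also have $b\le y'$, $x'-x\le a+\pi$ and $y'-y\le b+\pi$. Integrating \eqref{eq:potential} first vertically and then horizontally,
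\[
2\big(\Phi(x',y')-\Phi(x,y)\big)\le(y'-y)e^{-x}+(x'-x)e^{-y'}\le be^{-a}+ae^{-b}+2\pi.
\]
By Lemma \ref{lem:lines} applied to the other rectangle, the right side is at most $2\pi n+o(1)$. This proves \eqref{eq:stage}.

Summing over the stages gives $\pi\alpha\ge e^{-2\delta}(1-e^{2-B})-o(1)$. We conclude by taking $B$ large and $\delta$ small.

\subsubsection{Proof of \eqref{eq:smallupper}}

Since $\alpha^-\le\alpha(\omega_{\pi(1-\pi)})$, it suffices to prove the bound for $\alpha$. We build a droplet by induction. At each step a smaller droplet moves inside a slightly longer rectangle, and extra vacancies are kept only near the lines that it cannot cross by means of an easy site.

Say that $A$ \emph{controls} a set $X$ at height $E$ if $A\lr_EA\cup\{x\}$ for all $x\in X$. Adding sites one at a time, we then have $A\lr_{E+|Y|}A\cup Y$ for every $Y\subseteq X$.

\begin{claim}\label{claim:line}
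Suppose that $A$ controls a rectangle $R$ at height $E$, and let $\Gamma$ be a line that can be added to $R$. For every $x\in\Gamma$, the set $A\cup\{x\}$ controls $R\cup\Gamma$ at height $E+3$. If $\Gamma$ contains an easy site, then $A$ controls $\Gamma$ at height $E+2$.
\end{claim}

\begin{proof}
Let $x,y\in\Gamma$ be neighbors. Starting from $A\cup\{x\}$, create the neighbor of $y$ in $R$, create $y$, and return to $A\cup\{x,y\}$. By symmetry $A\cup\{y\}$ is joined to the same set. Hence all the sets $A\cup\{x\}$, $x\in\Gamma$, are joined at height $E+2$. Keeping one vacancy fixed gives the first statement. An easy site of $\Gamma$ can be created from its neighbor in $R$, which gives the second.
\end{proof}

\begin{defn}\label{def:droplet}
An \emph{$a\times b$ droplet of height $E$} in a square $Q$ assigns a set $D(R)\subseteq R$ to each rectangle $R\subseteq Q$ with $a$ columns and $b$ rows, in such a way that:
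\begin{enumerate}
\item $D(R)$ controls $R$ at height $E$;
\item if $R,R'\subseteq Q$ differ by a unit translation, $x\in R\setminus R'$ and $x'\in R'\setminus R$, then $D(R)\cup\{x,x'\}\lr_ED(R')\cup\{x,x'\}$.
\end{enumerate}
\end{defn}

For instance, $D(R)=R$ is a $3\times3$ droplet of height $12$. Put $\ell=\lceil\log(1/\pi)\rceil$ and $\Delta=\lceil\pi^{-1/2}\rceil$, and let $L$ be the smallest number of the form $3+j\Delta$ that exceeds $4\ell/\pi$.

Consider a horizontal strip of $b$ rows, and call a column \emph{hard} if it has no easy site in the strip. Cut the columns into consecutive \emph{blocks} of $\ell$, and scan each block from left to right. At each hard column that is not yet in a group, start a new \emph{group}. It consists of this column and the next one, and also of the third column if the second is not hard. Groups are truncated at the end of the block. Thus every hard column is in a group, and the middle column of a group of three contains an easy site.

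Let $p=(1-\pi)^b$, and let $u_i$ be the probability that a group starts at the $i$th column of a block. Then $u_i=p\,(1-u_{i-1}-(1-p)u_{i-2})$, with $u_0=u_{-1}=0$. Summing over $i$, the mean number of groups in a block is at most $(\ell+3)\varphi(p)$, where
\[
\varphi(p)=\frac{p}{1+2p-p^2}.
\]
This function is increasing on $[0,1]$.

Call $v\in L\zz^2$ \emph{regular} if the following hold inside $\Lambda_{3L}(v)$, and also with the axes exchanged.
\begin{itemize}
\item Every horizontal segment of $L$ sites contains at least one and at most $\ell^2$ easy sites.
\item In every strip of $b$ rows, any $j\le\Delta$ consecutive blocks contain at most $j(\ell+3)\varphi(e^{-\pi b})+\ell^2\sqrt\Delta$ groups.
\end{itemize}
The probability that some segment has no easy site is $O(L^2e^{-4\ell})=o(1)$. Each of the other requirements fails with probability at most $e^{-\ell^2}$ for small $\pi$, by the binomial tail bound and Hoeffding's inequality, and there are polynomially many of them in $1/\pi$. So $v$ is regular with probability tending to $1$.

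\begin{lem}\label{lem:grow}
Let $v$ be regular, $3\le a\le L-\Delta$ and $3\le b\le L$. An $a\times b$ droplet of height $E$ in $\Lambda_{2L}(v)$ gives an $(a+\Delta)\times b$ droplet there, of height
\[
E+(1+3/\ell)\,\Delta\,\varphi(e^{-\pi b})+O(\ell^2\sqrt\Delta).
\]
\end{lem}

\begin{proof}
Let $R$ be an $(a+\Delta)\times b$ rectangle, and form the groups of the strip of its rows. A \emph{marking} $\xi$ chooses a row for each group. For a group of three, we require the site of the middle column in that row to be easy.

Let $r\subseteq R$ be an $a\times b$ rectangle. For each group that meets $R\setminus r$, take the site of this group in $R\setminus r$ that lies in the marked row and is farthest from $r$. Denote the set of these sites by $F(R,r,\xi)$. The set $R\setminus r$ meets at most $\Delta/\ell+4$ blocks, in two runs. By regularity,
\[
|F(R,r,\xi)|\le g:=(1+3/\ell)\,\Delta\,\varphi(e^{-\pi b})+O(\ell^2\sqrt\Delta).
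\]

We first show that all the sets $D(r)\cup F(R,r,\xi)$ are joined at height $E+g+O(1)$. Fix $\xi$, let $r'=r+(1,0)\subseteq R$, and write $F,F'$ for the two sets of extra vacancies. Choose $x\in r\setminus r'$ and $x'\in r'\setminus r$, each in the marked row if its column belongs to a group. Then $F\cup\{x,x'\}=F'\cup\{x,x'\}$.

Starting from $D(r)\cup F$, we can add $x$ because $D(r)$ controls $r$. We can also add $x'$. If its column is in no group, that column contains an easy site and Claim \ref{claim:line} applies. Otherwise $F$ has a vacancy at distance $0$, $1$ or $2$ to the right of $x'$. At distance $1$, we create the left neighbor of $x'$, which is in $r$, then create $x'$, and undo the first step. At distance $2$ the site in between is easy, so we create it, proceed as before, and remove it.

In the same way $x$ and $x'$ can be added to $D(r')\cup F'$. Property (2) of the smaller droplet now joins $D(r)\cup F$ to $D(r')\cup F'$. Finally, markings that differ at only one group give the same set when $r$ covers the columns of that group in $R$. Such an $r$ exists since $a\ge3$. So the marking can be changed as well.

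Define $D(R)$ to be the set given by the leftmost $r$ and the lowest marking. To add a site $z\in R$, move to some $r\ni z$, add $z$, and move back while keeping $z$. This proves property (1).

For property (2), let $R'$, $x$ and $x'$ be as in Definition \ref{def:droplet}. If $R'$ is a horizontal translate of $R$, take $r=r'\subseteq R\cap R'$ and the same marking for both. If it is a vertical translate, take any $r\subseteq R$ and its translate $r'\subseteq R'$. In that case the groups of the two strips agree in every block with no easy site in the two rows that are not shared. In those blocks we choose the same marking. By regularity, only $O(\ell^2)$ other blocks meet $R$.

In both cases the resulting sets $F,F'$ satisfy $|F\triangle F'|=O(\ell^3)$. Let $X$ consist of $x$, $x'$ and $F\triangle F'$, together with one site of $r\setminus r'$ and one of $r'\setminus r$ in the vertical case. By Claim \ref{claim:line}, both $D(R)\cup\{x,x'\}$ and $D(R')\cup\{x,x'\}$ control $R\cup R'\supseteq X$. Hence, at height $E+g+O(\ell^3)$,
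\begin{align*}
D(R)\cup\{x,x'\}&\lr D(R)\cup X\lr D(r)\cup F\cup X\\
&\lr D(r')\cup F'\cup X\lr D(R')\cup X\lr D(R')\cup\{x,x'\}.
\end{align*}
The middle step uses $F\cup X=F'\cup X$ and, in the vertical case, property (2) of the smaller droplet.
\end{proof}

Start from the $3\times3$ droplet, and apply Lemma \ref{lem:grow} alternately in the two directions until the shape is $L\times L$. There are $O(\ell\pi^{-1/2})$ steps, so the error terms add up to $O(\ell^3\pi^{-3/4})$. The final height is at most
\begin{align*}
E&=2(1+3/\ell)\,\Delta\sum_{j\ge0}\varphi(e^{-\pi j\Delta})+o(1/\pi)\\
&=\frac{2+o(1)}{\pi}\int_0^1\frac{dp}{1+2p-p^2}=\frac{\sqrt2\log(1+\sqrt2)+o(1)}{\pi}.
\end{align*}

The sets $D(R)$ do not depend on $v$. Near a regular point every line of length $L$ contains an easy site. By Claim \ref{claim:line} and Definition \ref{def:droplet}, the $L\times L$ droplet can therefore be moved anywhere in $\Lambda_{2L}(v)$ at height $E+O(1)$.

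Regularity has a bounded range of dependence in $L\zz^2$. So, by \cite{LSS}, with probability tending to $1$ an infinite lattice path of regular points starts at the origin. On this event, for any $n$, we can start with the droplet outside $\Lambda_n$, move it to the origin, and empty the origin. Restricting this path to $\Lambda_n$ shows that $\alpha_n\le E+O(1)$. This completes the proof of Theorem \ref{thm:small}.

\section{Conclusions and further questions}

For all but countably many $\pi$, the time needed to empty the origin follows an Arrhenius law, up to a logarithm. Its activation energy is a random integer, which is close to $1/\pi$ within a factor $5/4$ when $\pi$ is small.

Two gaps remain. The first is the set $\mathcal N$. A point of $\mathcal N$ would be a discontinuous transition for the percolation of configurations with a bounded number of vacancies. The recent proofs of the Kozma--Nitzan gluing inequality (see \cite{Gou}) rule out such transitions for Bernoulli percolation. We do not see how to apply them here, because one easy site opens many unrelated edges of the configuration graph.

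The second gap is between the constants of Theorem \ref{thm:small}. The lower bound allows a vacancy at a corner of a rectangle to serve a hard row and a hard column at once. Our droplet does not use this saving, and we could not keep it while letting the inner droplets move in both directions. We expect the following.

\begin{conjecture}
The set $\mathcal N$ is empty, and as $\pi\to0$ the variable $\pi\alpha$ converges in probability to a constant.
\end{conjecture}

It would also be interesting to know for which environments the logarithm in \eqref{eq:upper} is needed, and to treat the models on $\zz^d$ considered in \cite{Sh}. Our construction of the sources uses planarity and would have to be replaced.

\begin{thebibliography}{99}

\bibitem{Abe} Y.~Abe. Effective resistances for supercritical percolation clusters in boxes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015). Numbering as in arXiv:1306.5580.

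\bibitem{ACCFR} M.~Aizenman, J.~T.~Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. \emph{Comm. Math. Phys.} 92 (1983), 19--69.

\bibitem{AL} M.~Aizenman and J.~L.~Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli. Kinetically constrained spin models. \emph{Probab. Theory Related Fields} 140 (2008), 459--504.

\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham. Combinatorics for the East model. \emph{Adv. in Appl. Math.} 27 (2001), 192--206.

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion. Absence of infinite cluster for critical Bernoulli percolation on slabs. \emph{Comm. Pure Appl. Math.} 69 (2016), 1397--1411.

\bibitem{FA} G.~H.~Fredrickson and H.~C.~Andersen. Kinetic Ising model of the glass transition. \emph{Phys. Rev. Lett.} 53 (1984), 1244--1247.

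\bibitem{Gou} J.-B.~Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture. arXiv:2610.30063.

\bibitem{GM} G.~R.~Grimmett and J.~M.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{HMT} I.~Hartarsky, F.~Martinelli and C.~Toninelli. Sharp threshold for the FA-2f kinetically constrained model. \emph{Probab. Theory Related Fields} 185 (2023), 993--1037.

\bibitem{HT} I.~Hartarsky and C.~Toninelli. Kinetically constrained models. arXiv:2412.13634.

\bibitem{Hol} A.~E.~Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} 125 (2003), 195--224.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{MMT} L.~Mar\^ech\'e, F.~Martinelli and C.~Toninelli. Exact asymptotics for Duarte and supercritical rooted kinetically constrained models. \emph{Ann. Probab.} 48 (2020), 317--342.

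\bibitem{Sh} A.~Shapira. Kinetically constrained models with random constraints. \emph{Ann. Appl. Probab.} 30 (2020), 987--1006. Numbering as in arXiv:1812.00774.

\bibitem{SS} A.~Shapira and E.~Slivken. Time scales of the Fredrickson--Andersen model on polluted $\zz^2$ and $\zz^3$. arXiv:1906.09949.

\end{thebibliography}

\end{document}
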